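\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\ca}{{\rm Cap}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\title[Long loops and the fluctuation of random walk ranges]{Long loops and the fluctuation of random walk ranges in dimensions four, five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the graph distance, the number of cut points and the effective resistance of the range of the simple random walk in dimensions $4$, $5$ and $6$. After an explicit normalization, the three quantities converge jointly, as processes, to a single L\'evy process, which is $1$-stable, $3/2$-stable and Brownian, respectively. We also obtain the exact asymptotics of the variance, the asymptotics of both tails, a one-sided law of the iterated logarithm and an integral test for the lower envelope. In particular, the strong law of large numbers fails in dimension $4$, which answers a question of Adhikari and Okada.
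\end{abstract}
\maketitle

\section{The structure of the random walk range}

Let $(S_n)$ be the simple random walk on $\Z^d$, $d\ge4$. For $a\le b$, let $\G[a,b]$ be the graph with vertex set $S[a,b]:=\{S_a,\dots,S_b\}$ and edges $\{S_m,S_{m+1}\}$, $a\le m<b$. The study of its graph distance, effective resistance and cut points goes back to Burdzy and Lawler \cite{BL90}. For $d\ge5$ these quantities grow linearly \cite{Cr09}. For $d=4$ their means are asymptotic to constant multiples of $n(\log n)^{-1/2}$. This is due to Lawler \cite{La92} for the cut points, and to Shiraishi and Watanabe \cite{SW} for the other two, after the work in \cite{Sh12,CS23}.

Adhikari and Okada \cite{AO} found a phase transition in the fluctuations of the graph distance and the number of cut points. They proved the usual central limit theorem for $d\ge7$, and a central limit theorem with an unidentified variance $\phi(n)\asymp n\log n$ for $d=6$. For $d=4,5$ they showed that division by the standard deviation gives the limit $0$. They determined the variance up to constants for $d=5,6$ and up to a factor $(\log n)^{o(1)}$ for $d=4$, and they asked whether a strong law of large numbers holds. Later, Adhikari, Okada and Shiraishi \cite{AOS} showed that the graph distance and the resistance at a single time $n$ have stable fluctuations, of index $1$ for $d=4$ and $3/2$ for $d=5$. They also bounded the variance by $Cn^2(\log n)^{-2}$ for $d=4$.

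For $d\ge7$ the normalization in \cite{AO} is already exact, and for $d\ge5$ the strong law follows from Kingman's theorem. In this paper we take $d\in\{4,5,6\}$ and describe the fluctuations at the level of processes, in both tails, and almost surely.

We first fix the definitions. A \emph{loop} is a pair $(s,t)$ with $s<t$ and $S_s=S_t$. It has length $t-s$ and \emph{covers} the times $s,\dots,t-1$. A time $j\in[a,b)$ is a \emph{cut time} of $[a,b]$ if no loop contained in $[a,b]$ covers it, that is, if $S[a,j]\cap S[j+1,b]=\emptyset$. Let $X^1[a,b]$ be the graph distance and $X^3[a,b]$ the effective resistance between $S_a$ and $S_b$ in $\G[a,b]$, and let $X^2[a,b]$ be the number of cut times of $[a,b]$. (The count in \cite{AO} is $X^2[1,n]$.) We write $X$ for any of the three, and set
\[
X_n:=X[0,n],\qquad m_n:=\E X_n,\qquad \mu_n:=m_n/n .
\]
For $d=5,6$, let $\mu:=\lim\mu_n>0$ and
\[
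\kappa_d:=\Big(\frac d{2\pi}\Big)^{d/2}\lim_{n\to\infty}\frac{\E\,\ca(S[0,n])}{n},
\qquad \ca(U):=\sum_{x\in U}\PP^x(S[1,\infty)\cap U=\emptyset).
\]
This constant is positive by \cite{JO68}. The frequency of macroscopic loops is measured by
\[
\beta(n):=\frac1{2\log n}\quad(d=4),\qquad \beta(n):=\kappa_d\,n^{2-d/2}\quad(d=5,6).
\]
We will use the following table, where $I(x)=\sup_{\lambda>0}(\lambda x-\Phi(\lambda))$, with $x\in\mathbb R$ for $d=4$ and $x>0$ for $d=5,6$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
d&\ell_n&\Phi(\lambda)&I(x)\\\hline
4&n/(2\log n)&\lambda\log\lambda&e^{x-1}\\
5&(\kappa_5n)^{2/3}&\frac43\sqrt\pi\,\lambda^{3/2}&x^3/(12\pi)\\
6&(\frac12\kappa_6\,n\log n)^{1/2}&\lambda^2/2&x^2/2
\end{array}
\]
With $\gamma$ denoting Euler's constant, the scale and the centering are
\[
\sigma_n:=\mu_n\ell_n,\qquad
M_n:=\begin{cases}m_n+\sigma_n(\log\log n+\log2+\gamma-2)&\text{for }d=4,\\ m_n&\text{for }d=5,6.\end{cases}
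\]
Let $Z$ be the L\'evy process with $\E e^{\lambda Z_t}=e^{t\Phi(\lambda)}$ for $\lambda>0$. It is stable of index $1$ for $d=4$ and of index $3/2$ for $d=5$, with negative jumps only, and it is a Brownian motion for $d=6$. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if the ratio is bounded above and below by positive constants. Integer parts are usually omitted. The positive constants $C$ and $c_0$ may change from line to line.

Our first two results concern the variance and the limit in distribution.

\begin{prop}\label{p:var}
For $i=1,2,3$, as $n\to\infty$,
\[
\Var(X^i_n)\sim
\begin{cases}
\kappa_6\,\mu^2\,n\log n&\text{for }d=6,\\
\frac43\kappa_5\,\mu^2\,n^{3/2}&\text{for }d=5,\\
m_n^2/(4\log n)&\text{for }d=4.
\end{cases}
\]
The correlation between any two of $X^1_n,X^2_n,X^3_n$ tends to $1$.
\end{prop}

\begin{thm}\label{t:main}
Let $d=4,5,6$ and $Z^{i,n}_t:=(X^i_{\lfloor nt\rfloor}-tM^i_n)/\sigma^i_n$. As $n\to\infty$,
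\[
\Big(Z^{1,n},\,Z^{2,n},\,Z^{3,n},\,\sqrt{d/n}\,S_{\lfloor n\cdot\rfloor}\Big)\stackrel d\rightarrow(Z,Z,Z,W)
\]
in the Skorokhod $J_1$ topology on $[0,\infty)$, where $W$ is a standard Brownian motion in $\mathbb R^d$ independent of $Z$.
\end{thm}

For $d=6$ this identifies the function in \cite{AO} as $\phi(n)\sim\frac12\Var(X_n)$, so that $(X_n-m_n)/\sqrt{\Var(X_n)}\stackrel d\rightarrow\mathcal N(0,1/2)$. For $d=4,5$ and $i=1,3$, the convergence of $Z^{i,n}_1$ to some stable law is the result of \cite{AOS}. Theorem \ref{t:main} adds the convergence of processes, the identification of the law, the cut points, and the fact that the three limits coincide. The next theorem goes beyond the scale $\sigma_n$.

\begin{thm}\label{t:tails}
Let $d=4,5,6$ and $i=1,2,3$.

{\rm(i)} Let $y=y_n$ satisfy $y/\sigma_n\to\infty$ and $\limsup y/m_n<1$. For $d=6$, assume also that $y/(\sigma_n\sqrt{\log\log n})\to\infty$. Then
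\[
\PP(X_n\le M_n-y)\sim\beta(n)\int_{y/m_n}^1(1-u)u^{-d/2}\,du .
\]

{\rm(ii)} Fix $x\in\mathbb R$ for $d=4$, or $x>0$ for $d=5,6$. If $N\to\infty$ and $n/N\to\infty$, then
\[
\log\PP\Big(X_n\ge\frac nN(M_N+x\sigma_N)\Big)\sim-\frac nN\,I(x).
\]
\end{thm}

There is no restriction on the growth of $n/N$ in (ii). For example, taking $N$ to be a power of $n$ in $d=4$ gives $\PP(X_n\ge z\,m_n)=\exp(-n^{1-z^{-2}+o(1)})$ for $z>1$. An extra condition is needed in (i) for $d=6$, since the Gaussian tail dominates when $y/\sigma_n$ grows very slowly. We do not study that crossover.

We finally turn to the open problem in \cite{AO}. The answer is negative for $d=4$.

\begin{thm}\label{t:as4}
Let $d=4$ and $i=1,2,3$. Almost surely, the set of limit points of $X_n/m_n$ is $[0,1]$, and
\begin{equation}\label{lil4}
\limsup_{n\to\infty}\Big\{2\log n\Big(\frac{X_n}{m_n}-1\Big)-\log\log n-\log\log\log n\Big\}=\gamma+\log2-1 .
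\end{equation}
If $g:\N\to(0,1]$ is non-increasing, then almost surely
\[
\liminf_{n\to\infty}\frac{X_n}{g(n)m_n}=0\ \text{ or }\ \infty
\quad\text{according as}\quad\sum_n\frac{g(n)}{n\log n}=\infty\ \text{ or }<\infty .
\]
\end{thm}

\begin{thm}\label{t:as56}
Let $d=5,6$ and $i=1,2,3$. Almost surely,
\begin{equation}\label{lil56}
\begin{aligned}
\limsup_{n\to\infty}\frac{X_n-m_n}{\sigma_n(\log\log n)^{1/3}}&=(12\pi)^{1/3}&&\text{for }d=5,\\
\limsup_{n\to\infty}\frac{X_n-m_n}{\sigma_n(\log\log n)^{1/2}}&=\sqrt2&&\text{for }d=6.
\end{aligned}
\end{equation}
If $f>0$ and $f(n)/(\ell_n\sqrt{\log\log n})$ is eventually non-decreasing, then almost surely
\[
\liminf_{n\to\infty}\frac{X_n-m_n}{f(n)}=-\infty\ \text{ or }\ 0
\quad\text{according as}\quad\sum_nf(n)^{1-d/2}=\infty\ \text{ or }<\infty .
\]
\end{thm}

The proofs rest on one estimate, Proposition \ref{p:one}. Outside an event of probability $O(\beta(n)^{5/4})$, and simultaneously for all subintervals of $[0,n]$, the value of $X$ is close to $\mu_n$ times the time spent outside the longest loop. A macroscopic loop has probability of order $\beta(n)$, so the estimate remains valid on the rare events that determine the variance and the lower tail. In $d=4$ the error probability is summable along dyadic times while $\beta$ is not, and this is why the strong law fails. For the limit theorem we use blocks longer than the relevant loops. Their contributions are independent and their cross terms are negligible, so the coupling with long range percolation of \cite{AOS} is not needed.

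Several ingredients come from earlier work. The dyadic decomposition into cross terms is that of \cite{AO}, following Le Gall \cite{LG86}. The comparison of a cross term with the longest loop that produces it was used in \cite{SW} to compute the mean in $d=4$. The scales $n/\log n$ and $n^{2/3}$ and the $\log\log n$ shift appear in \cite{AOS}. The use of local cut times and of a canonical intersection point follows Lawler \cite{La91}; see also \cite{BSZ03}.

\section{Preparations in $d=4,5,6$}

We extend $S$ to a two-sided walk. Call $X$ \emph{admissible} if $X[a,b]$ is a function of the sequence of steps between $a$ and $b$, is invariant under $S\mapsto-S$, and satisfies the following for $a\le b\le c$:
\begin{itemize}
\item[(X1)] $0\le X[a,c]\le X[a,b]+X[b,c]$;
\item[(X2)] $X[a,c]=X[a,b]+1+X[b+1,c]$ if $b$ is a cut time of $[a,c]$;
\item[(X3)] $X[a,b]=0$ if $S_a=S_b$.
\end{itemize}
The functionals $X^1,X^2,X^3$ are admissible. For $X^3$ this follows from the triangle inequality, Rayleigh's monotonicity and the series law. The average of two admissible functionals is admissible. From now on, $X$ is any admissible functional. The axioms give $X^2[a,b]\le X[a,b]\le b-a$, and show that the \emph{cross term}
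\[
E(a,b,c):=X[a,b]+X[b,c]-X[a,c]\ge0
\]
vanishes if $b$ is a cut time of $[a,c]$. For an interval $J=[a,b]$ we write $X(J)=X[a,b]$ and $|J|=b-a$.

We take $n$ large and set
\[
\beta=\beta(n),\qquad\eps=\eps_n:=\beta^{1/100},\qquad h:=\eps^5n,\qquad
\rho:=\begin{cases}1&\text{for }d=4,5,\\ \log n&\text{for }d=6.\end{cases}
\]
Note that $\eps\rho^R\to0$ for every $R$. An event is \emph{negligible} at scale $n$ if its probability is $O(\exp(-(\log n)^R))$ for every $R$.

\subsection{Known estimates}
Let $p_n(x)=\PP(S_n=x)$. By \cite[Theorem 1.2.1]{La91}, $p_n(x)\le Cn^{-d/2}$, and if $x$ has the parity of $n$ and $|x|^2\le n$, then
\begin{equation}\label{lclt}
p_n(x)=2\Big(\frac d{2\pi n}\Big)^{d/2}\Big(1+O\Big(\frac{1+|x|^2}n\Big)\Big).
\end{equation}
Decomposing according to the last visit to a finite set $U$, we get
\begin{equation}\label{hit}
\sup_x\PP^x(S[g,\infty)\cap U\ne\emptyset)\le Cg^{1-d/2}\,\ca(U).
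\end{equation}
By \cite{La92} for $d=4$ and \cite[Chapter 3]{La91} for $d=5,6$,
\begin{equation}\label{F}
F(n):=\PP(S[-n,0]\cap S[1,n]=\emptyset)\asymp\begin{cases}(\log n)^{-1/2}&\text{for }d=4,\\1&\text{for }d=5,6.\end{cases}
\end{equation}
In particular $\mu_n\ge F(n)$. Let $S'$ be an independent walk from $0$, and let
\[
q_n:=\PP\big(S'[1,\infty)\cap S[-n,n]=\emptyset,\ 0\notin S[1,n]\big).
\]
Then
\begin{equation}\label{q}
(d/2\pi)^{d/2}q_n=(1+o(1))\,n^{d/2-2}\beta(n),\quad\text{with }o(1)=O((\log n)^{-3/25})\text{ for }d=4 .
\end{equation}
Indeed, indexing each point by its last visit shows that $\E\,\ca(S[0,n])$ lies between $(n+1)q_n$ and $\sum_{j=0}^nq_{\min(j,n-j)}$. Since $q_n$ decreases, \eqref{q} follows for $d=5,6$. For $d=4$, \cite[Corollary 2.2]{SW} states that the probability $\tilde q_n$, defined as $q_n$ but with $S'[1,n]$ in place of $S'[1,\infty)$, equals $\pi^2/(8\log n)+O((\log n)^{-28/25})$. By \eqref{hit}, $\tilde q_k-Cn/k\le q_n\le\tilde q_n$ for $k=n(\log n)^2$, which gives \eqref{q}.

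We also have
\begin{equation}\label{cap}
\|\ca(S[0,n])\|_2\le Cn^{d/2-1}\beta(n).
\end{equation}
This is trivial for $d=5,6$. For $d=4$, bound the capacity by the sum of the capacities of $\sqrt n$ independent pieces. Each is at most $\sqrt n+1$ and has mean $O(\sqrt n/\log n)$.

\subsection{Long loops and cut times}
Put $\beta(\ell,n):=\beta(\ell)\log(2n/\ell)$ for $d=4$, and $\beta(\ell,n):=\beta(\ell)$ for $d=5,6$.

\begin{lem}\label{l:loop}
Let $k,g\ge2$ and $2\le\ell\le n$.

{\rm(a)} $\PP(S[-k,0]\cap S[g,\infty)\ne\emptyset)\le C\beta(k)(k/g)^{d/2-1}$.

{\rm(b)} The probability that a loop of length at least $\ell$ starts in $[0,n]$ is at most $C(n/\ell)\beta(\ell)$.

{\rm(c)} The probability that there is a loop $(s,t)$ of length at least $\ell$ with $-n\le s\le0\le t\le n$ is at most $C\beta(\ell,n)$.
\end{lem}

\begin{proof}
Part (a) follows from \eqref{hit} and \eqref{cap}. For (b), cut $[0,n]$ into intervals of length $\ell/2$ and use (a). For (c), we may assume $t\ge|s|$ by time reversal. Then $2^j\le t<2^{j+1}$ for some $j$ with $\ell/4\le2^j\le n$. By (a), this has probability at most $C\beta(2^{j+1})$, and we sum over $j$.
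\end{proof}

The next lemma says that there is essentially at most one long loop.

\begin{lem}\label{l:two}
There is an event $\cA_n$ with $\PP(\cA_n^c)\le C\beta^{5/4}$ on which the following hold.

{\rm(a)} If two loops of length at least $2h$ start in $[-2n,2n]$, their end times differ by less than $h$. If they end in $[-2n,2n]$, their starting times differ by less than $h$.

{\rm(b)} Every subinterval of $[-2n,2n]$ of length $\eps^4n$ contains a time that is not covered by any loop of length less than $2h$.
\end{lem}

\begin{proof}
(a) By time reversal it suffices to prove the first statement. Cut $[-2n,2n]$ into intervals of length $h$. Suppose that $(s,t)$ and $(s',t')$ are loops of length at least $2h$ with $t'\ge t+h$, starting in the intervals $J$ and $J'$. Let $\tau$ be the first visit to $S(J)$ at a time at least $\max J+h$. Then $\tau\le t$, and the walk visits $S(J')$ at least $h$ steps after the stopping time $\max(\tau,\max J')$. By the strong Markov property, \eqref{hit}, the Cauchy--Schwarz inequality, \eqref{cap} and Lemma \ref{l:loop}(a), this has probability at most
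\[
Ch^{1-d/2}\,\E[\ca(S(J'));\tau<\infty]\le C\beta(h)^{3/2}.
\]
There are $O(\eps^{-10})$ pairs $J,J'$, and $\beta(h)\le C\eps^{-5}\beta$. The total is $O(\beta^{5/4})$.

(b) Let $Q$ be the number of cut times of $[0,6h]$ in $[2h,4h)$. None of them is covered by a loop shorter than $2h$. We have $\E Q\ge2hF(6h)$. The windows of radius $\lfloor|j-j'|/2\rfloor$ around two times $j,j'$ involve disjoint sets of steps, so \eqref{F} gives $\E Q^2\le Ch\sum_{k\le h}F(k)^2\le Ch^2F(h)^2$. Hence $\PP(Q>0)\ge c_0$. An interval of length $\eps^4n/2$ contains $c_0/\eps$ disjoint intervals of length $6h$. By independence and a union bound, (b) fails with probability at most $C\eps^{-4}e^{-c_0/\eps}$.
\end{proof}

Let $j_-$ be the last cut time of $[-n,n]$ in $[-n,0)$, and let $j_+$ be the first one in $[0,n)$. If such a time does not exist, set $j_-=-n$ or $j_+=n$, respectively. Put $\Gamma_n:=j_+-j_-$.

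\begin{lem}\label{l:gap}
For $2\le\ell\le n$, the probability that $[0,\ell)$ contains no cut time of $[-n,n]$ is at most $C\beta(\ell,n)$. Consequently, $\PP(\Gamma_n>2\ell)\le C\beta(\ell,n)$ and $\E\Gamma_n\le C\rho\beta n$.
\end{lem}

\begin{proof}
We may take $\ell$ large. By Lemmas \ref{l:loop} and \ref{l:two}, outside an event of probability $C\beta(\ell,n)$, the event $\cA_\ell$ holds and every loop in $[-n,n]$ covering a point of $[0,\ell)$ is shorter than $\ell/3$. Among these loops, those of length at least $2\eps_\ell^5\ell$ all lie in one interval of length $\ell/3+o(\ell)$. They therefore miss a subinterval of $[0,\ell)$ of length $\ell/4$, and Lemma \ref{l:two}(b) provides a cut time there. The remaining claims follow by time reversal and summation over $\ell$.
\end{proof}

\subsection{Upper bounds for the cross term}
Let
\[
\xi_n:=\max\{E(a,0,c):-n\le a\le0\le c\le n\}.
\]
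With $a'=\max(a,j_-)$ and $c'=\min(c,j_+)$, additivity at cut times gives $X[a,c]\ge X[a,a']+X[c',c]$. Hence, by (X1),
\begin{equation}\label{gapE}
E(a,0,c)\le X[a',0]+X[0,c']\le\Gamma_n .
\end{equation}
To compare the means at different times we use an elementary stability property of the Cauchy equation.

\begin{lem}\label{l:add}
Suppose that $f(0)=f(n)=0$ and $|f(k)+f(k')-f(k+k')|\le\delta$ for all integers $k,k'\ge0$ with $k+k'\le n$. Then $|f|\le3\delta$ on $\{0,\dots,n\}$.
\end{lem}

\begin{proof}
Let $f^*=\max|f|$. If $k\le n/2$, then $|f(k)|\le(f^*+\delta)/2$. If $k>n/2$, then $|f(k)|\le|f(n-k)|+\delta\le(f^*+3\delta)/2$. Thus $f^*\le3\delta$.
\end{proof}

Applying this to $f(k)=m_k-\mu_nk$ with $\delta=\E\Gamma_n$, we get $|\mu_k-\mu_n|\le C\rho\beta$ for $n/2\le k\le n$. Summation over dyadic scales gives
\begin{equation}\label{mu56}
|\mu_n-\mu|\le C\rho\beta\qquad\text{for }d=5,6.
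\end{equation}
Let $w:=n\exp(-(\log\log n)^2)$ for $d=4$, and $w:=\sqrt n$ for $d=5,6$. The same summation, together with $\mu_n\ge F(n)$, gives
\begin{equation}\label{slow}
\mu_k=(1+O(\eps))\mu_n\qquad\text{for }w\le k\le n .
\end{equation}

\begin{lem}\label{l:up}
Let $r_n:=n(\log n)^{-3}$ for $d=4$ and $r_n:=n^{4/5}$ for $d=5,6$, so that $r_n\le\eps^4m_n$. Outside a negligible event,
\[
X[a,b]\le(1+C\eps)\mu_n(b-a)+r_n\qquad\text{for all }[a,b]\subset[-n,n].
\]
\end{lem}

\begin{proof}
By (X1), $X[a,b]$ is at most $w$ plus a sum of $\lfloor(b-a)/w\rfloor$ independent copies of $X_w\in[0,w]$. By Hoeffding's inequality, the sum exceeds its mean by $r_n/2$ with probability at most $\exp(-c_0r_n^2/(nw))$. Now use \eqref{slow} and a union bound.
\end{proof}

\begin{lem}\label{l:xi}
We have $\E\xi_n\le C\rho\beta m_n$ and $\E\xi_n^2\le C\beta m_n^2$. If $\nu=2$, or if $\nu=1$ and $d\le5$, then for $\eps\le x\le1$,
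\begin{equation}\label{trunc}
\E(\xi_n\wedge xm_n)^\nu\le C\beta m_n^\nu\,x^{\nu+2-d/2}\log(2/x).
\end{equation}
\end{lem}

\begin{proof}
For $d=5,6$, use $\xi_n\le\Gamma_n$, $m_n\asymp n$ and Lemma \ref{l:gap}. For $d=4$, \eqref{gapE} and Lemma \ref{l:up} give $\xi_n\le2\mu_n\Gamma_n+2r_n\le5m_n$ outside a negligible event. Since $r_n=o(\beta^2m_n)$, we get $\PP(\xi_n>um_n)\le C\beta\log(2/u)$ for $\beta^2\le u\le1$. Integrating this bound proves the claims.
\end{proof}

\section{The longest loop}

Let $\Lambda[a,b]$ be the length of the longest loop in $[a,b]$, or $0$ if there is none.

\begin{prop}\label{p:one}
There is an event $\cB_n\subset\cA_n$ with $\PP(\cB_n^c)\le C\beta^{5/4}$ on which
\[
\big|X[a,b]-\mu_n(b-a-\Lambda[a,b])\big|\le C\eps m_n\qquad\text{for all }[a,b]\subset[0,n].
\]
\end{prop}

\begin{proof}
Cut $[0,n]$ into $\eps^{-3}$ blocks of length $H=\eps^3n$. Lemma \ref{l:up} gives $\E X_H^2\le C\eps^6m_n^2$. The inequality $e^{-x}\le1-x+x^2/2$, $x\ge0$, and Chernoff's bound show that for $k$ consecutive blocks $J$,
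\[
\PP\Big(\sum_JX(J)\le km_H-\eps m_n\Big)\le\exp\Big(-\frac{\eps^2m_n^2}{2k\,\E X_H^2}\Big)\le e^{-c_0/\eps}.
\]
Let $\cB_n$ be the event that none of these $O(\eps^{-6})$ deviations occurs, and that $\cA_n$ and the bound of Lemma \ref{l:up} hold.

Work on $\cB_n$. Let $(s,t)$ be a longest loop in $[a,b]$, with $s=t=a$ if there is none. By (X1) and (X3), $X[a,b]\le X[a,s]+X[t,b]$, so the upper bound follows from Lemma \ref{l:up}.

For the lower bound, note that all loops in $[a,b]$ of length at least $2h$ lie in $[s-h,t+h]$. Let $J\subset[a,b]$ be a block disjoint from this interval. By Lemma \ref{l:two}(b), $J$ contains cut times $j<j'$ of $[a,b]$ within $2\eps^4n$ of its two ends. By (X1) and Lemma \ref{l:up}, $X[j,j']\ge X(J)-C\eps^4m_n$. Additivity at cut times then gives
\[
X[a,b]\ge\sum_JX(J)-C\eps m_n .
\]
These blocks form at most two runs, of total length at least $b-a-\Lambda[a,b]-5H$. The definition of $\cB_n$ and \eqref{slow} finish the proof.
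\end{proof}

To compute the law of the long loop we choose a representative. Call a loop $(s,t)$ \emph{principal} if
\[
t-s\ge\eps n,\qquad S_s\notin S[s+1,s+h],\qquad S[t+1,\infty)\cap S[s-h,s+h]=\emptyset .
\]
Let $\cP$ be the set of principal loops contained in $[0,n]$.

\begin{lem}\label{l:prin}
{\rm(a)} Uniformly over $0\le s<t\le n$ with $t-s\ge\eps n$ even,
\[
\PP((s,t)\in\cP)=(2+o(1))\,\beta\,n^{d/2-2}(t-s)^{-d/2},
\]
with $o(1)=O(\eps)$ for $d=4$.

{\rm(b)} Given $0\le b\le c\le n$, there is an event $\cC$ with $\PP(\cC^c)+\E[|\cP|;\cC^c]\le C\eps\beta$ on which $|\cP|\le1$ and, for $J=[0,b]$, $[b,c]$, $[0,c]$,
\[
X(J)=\mu_n\Big(|J|-\sum_{(s,t)\in\cP,\ [s,t]\subset J}(t-s)\Big)+O(\eps m_n).
\]
\end{lem}

\begin{proof}
(a) By the Markov property at times $s+h$ and $t$, the probability equals
\[
\E\big[p_{t-s-h}(S_h);\ S'[1,\infty)\cap S[-h,h]=\emptyset,\ 0\notin S[1,h]\big].
\]
We have $|S_h|^2\le h/\eps$ outside an event of probability $Ce^{-c_0/\eps}=o(\eps q_h)$. Now apply \eqref{lclt} and \eqref{q}.

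(b) Distinct principal loops $(s,t)$, $(s',t')$ satisfy $|s-s'|>h$. Otherwise, the third condition in the definition would force $t=t'$, and the second would force $s=s'$. Thus $|\cP|\le C\eps^{-5}$ always, and $|\cP|\le1$ on $\cA_n$.

Let $\cC$ be the event that $\cB_n$ holds and no loop of length at least $\eps n$ has an endpoint within $h$ of $0$, $b$ or $c$. By Lemma \ref{l:loop}(a) and time reversal,
\[
\PP(\cC^c)\le C\beta^{5/4}+C\beta(h)\eps^{4(d/2-1)}\le C\eps\beta .
\]
Moreover, $\E[|\cP|;\cC^c]\le\PP(\cC^c)+C\eps^{-5}\PP(\cA_n^c)\le C\eps\beta$.

Work on $\cC$. If $J$ contains a principal loop, its length is within $2h$ of $\Lambda(J)$. Conversely, suppose that $J$ contains a loop $(s_0,t_0)$ of length at least $\eps n+2h$. By Lemma \ref{l:two}(a), every loop of length at least $2h$ starting in $[-2n,2n]$ has its endpoints within $h$ of $s_0$ and $t_0$. Among these loops, take the one with the largest end time and, subject to this, the largest starting time. It is principal by maximality, and it lies in $J$ by the definition of $\cC$. Hence the sum in (b) is $\Lambda(J)+O(\eps n)$, and Proposition \ref{p:one} applies.
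\end{proof}

Take $b=c=n$ and sum (a) over the pairs with $t-s\ge(x\pm C\eps)n$. For fixed $0<x<1$, we obtain
\begin{equation}\label{macro}
\PP(X_n\le(1-x)m_n)\sim\beta\int_x^1(1-u)u^{-d/2}\,du .
\end{equation}
Also, for any set $\mathcal R$ of pairs in $[0,n]$,
\begin{equation}\label{exist}
\PP(\mathcal R\text{ contains a loop})\ge\E|\cP\cap\mathcal R|-C\eps\beta .
\end{equation}

\section{Proof of the variance asymptotics}

For $0\le b\le c\le n$, let $E=E(0,b,c)$ and
\[
\Sigma:=\mu_n\sum_{(s,t)\in\cP,\ s<b<t\le c}(t-s).
\]
The variable $E$ is bounded by a shifted copy of $\xi_n$. Lemmas \ref{l:xi} and \ref{l:prin} give
\begin{equation}\label{ES}
|E-\Sigma|\le C\eps m_n\ \text{ on }\cC,\qquad \E E+\E\Sigma\le C\rho\beta m_n .
\end{equation}
By Lemma \ref{l:up}, all values of $X$ in $[0,n]$ are at most $2m_n$ outside a negligible event. So $\cC^c$ contributes $O(\eps\beta m_n^\nu)$ to each of the moments of order $\nu$ below.

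\subsection{The mean in $d=4$}
The first claim of the next lemma is known for $X^1,X^2,X^3$ \cite{La92,SW}. We need the second claim, for every admissible functional.

\begin{lem}\label{l:mean}
For $d=4$, $\mu_n\sqrt{\log n}$ converges to a limit in $(0,\infty)$. Uniformly over $n(\log n)^{-3}\le k\le n$,
\[
\mu_k/\mu_n=1+\beta\log(n/k)+o(\beta).
\]
\end{lem}

\begin{proof}
Lemma \ref{l:prin}(a) gives $\PP(\Sigma\ne0)\le C\beta\log(1/\eps)$. On $\cC\cap\{\Sigma=0\}$ we have $E\le C\eps m_n$. So \eqref{ES} and \eqref{trunc} yield $\E|E-\Sigma|\le C\eps^{1/2}\beta m_n$. Computing $\E\Sigma$ by Lemma \ref{l:prin}(a), we get
\[
m_b+m_{c-b}-m_c=\mu_n\beta\int_0^b\!\!\int_b^c\frac{dt\,ds}{t-s}+O(\eps^{1/2}\beta m_n).
\]
The integral equals $c\log c-b\log b-(c-b)\log(c-b)$. Hence Lemma \ref{l:add} applies to $f(k)=m_k-\mu_nk(1+\beta\log(n/k))$ with $\delta=C\eps^{1/2}\beta m_n$. For $n/2\le k\le n$, it gives
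\[
\log\big(\mu_k\sqrt{\log k}\big)-\log\big(\mu_n\sqrt{\log n}\big)=O\big((\log n)^{-1-1/200}\big).
\]
Both claims follow by summing over dyadic scales.
\end{proof}

\subsection{The variance}
Write $Y_n:=X_n-m_n$, $V_n:=\Var(X_n)$ and $v(n):=\beta(n)m_n^2$. The function $v$ is regularly varying of index $4-d/2$.

\begin{proof}[Proof of Proposition \ref{p:var}]
Bisect $[0,n]$ repeatedly, down to unit intervals. Then $n-X_n$ is the sum of the cross terms of all bisections, and the cross terms of one generation are independent. Lemma \ref{l:xi} and Minkowski's inequality give the preliminary bound
\[
\sqrt{V_n}\le C\sum_{2^k\le n}\big(2^kv(\lceil 2^{1-k}n\rceil)\big)^{1/2}\le C\rho\sqrt{v(n)} .
\]

Now take $b=\lfloor n/2\rfloor$ and $c=n$. By \eqref{ES}, $\E[|E^2-\Sigma^2|;\cC]\le C\eps\rho v(n)$ and $(\E E)^2=o(v(n))$. Since $|\cP|\le1$ on $\cC$, Lemma \ref{l:prin} gives
\[
\Var(E)\sim\theta_d\,v(n),\qquad\theta_d:=\int_0^1\min(u,1-u)\,u^{2-d/2}\,du .
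\]
Here $\theta_4=1/4$, $\theta_5=\frac43(1-2^{-1/2})$ and $\theta_6=\log2$.

Next we bound $|{\rm Cov}(X_b,E)|\le\E[|Y_b|E]$. On $\cC\cap\{\Sigma\ne0\}$ there is no principal loop inside $[0,b]$, so $|Y_b|\le C\eps m_n$ by Lemma \ref{l:prin}(b) and \eqref{slow}. This event contributes $O(\eps\rho v(n))$. On $\cC\cap\{\Sigma=0\}$ we have $E\le C\eps m_n$. By the Cauchy--Schwarz inequality, the preliminary bound and \eqref{trunc}, this event contributes $O(\rho v(n)\sqrt{\eps\log(1/\eps)})$. Thus the covariance is $o(v(n))$, and the same holds for $X[b,n]$. Therefore
\[
V_n=V_{\lfloor n/2\rfloor}+V_{\lceil n/2\rceil}+(\theta_d+o(1))v(n).
\]
Iterating, we find $V_n\sim\theta_dv(n)/(1-2^{d/2-3})$ for $d=4,5$, and $V_n\sim\theta_6v(n)\log_2n$ for $d=6$. These are the stated formulas.

In each case $\sqrt{V_n}/m_n$ is asymptotic to a function of $n$ that does not depend on $X$. Apply this to $X^i$, $X^j$ and the admissible functional $(X^i+X^j)/2$. We get $\|Y^i_n+Y^j_n\|_2\sim\|Y^i_n\|_2+\|Y^j_n\|_2$. The two norms on the right are comparable, so the correlation tends to $1$.
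\end{proof}

\begin{lem}\label{l:weak}
Let $\nu=3$, or let $\nu=2$ and $d\le5$. Put $U_n:=-Y_n/m_n$. The measures $\beta^{-1}|u|^\nu\,\PP(U_n\in du)$ converge weakly to $(1-u)u^{\nu-d/2}1_{(0,1)}(u)\,du$.
\end{lem}

\begin{proof}
We have $U_n\le1$, and $U_n\ge-C\eps$ outside a negligible event. By \eqref{macro}, the convergence holds away from $0$. For $\nu=2$, the total mass converges to the right value by Proposition \ref{p:var}. For $\nu=3$, the mass of $\{|u|\le C\eps\}$ is at most $C\eps V_n/v(n)\to0$. If $C$ is large, then on $\cC\cap\{C\eps<U_n\le x\}$ there is a principal loop whose length is within a factor $2$ of $nU_n$. By Lemma \ref{l:prin}, the mass of $(C\eps,x]$ is therefore at most $Cx^{4-d/2}+o(1)$. So no mass accumulates at $0$.
\end{proof}

\section{The limit in distribution}

Given $L\le n$, let $K=\lceil n/L\rceil$ and $Y^{(j)}:=X[(j-1)L,jL]-m_L$. Let $\xi^{(j)}$ be the copy of $\xi_L$ centered at $jL$. The $Y^{(j)}$ are i.i.d.\ and the $\xi^{(j)}$ are $1$-dependent.

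\begin{lem}\label{l:block}
There are random times $\tau_j\in((j-1)L,jL]$, not depending on $X$, such that outside an event of probability $CK\beta(L)$,
\[
\max_{t\le n}\Big|X_t-\mu_Lt-\sum_{j:\,\tau_j\le t}Y^{(j)}\Big|\le C\eps_Lm_L+\sum_{j<K}\xi^{(j)} .
\]
\end{lem}

\begin{proof}
By Lemmas \ref{l:loop}(b) and \ref{l:gap} and Proposition \ref{p:one}, the following hold outside an event of the stated probability. No loop of length at least $L$ starts in $[0,KL]$; each $[(j-1)L,jL)$, $j\le K$, contains a cut time $a_j$ of $[(j-2)L,(j+1)L]$; and the shift of $\cB_L$ holds in each block. Then $a_j$ is a cut time of $[0,KL]$. So for $jL\le t\le(j+1)L$ and $j<K$,
\[
X_t=X_{jL}+X[jL,t]-E(0,jL,t),\qquad E(0,jL,t)=E(a_j,jL,t)\in[0,\xi^{(j)}].
\]
Let $\tau_j$ be the first $t\le jL$ with $\Lambda[(j-1)L,t]\ge2\eps_L^5L$, and let $\tau_j=jL$ if there is none. By Lemma \ref{l:two}(a), $\Lambda[(j-1)L,t]$ changes by at most $2\eps_L^5L$ for $t\in[\tau_j,jL]$. Proposition \ref{p:one} therefore gives, for $t$ in the $j$-th block,
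\[
X[(j-1)L,t]-\mu_L(t-(j-1)L)=Y^{(j)}1_{\{\tau_j\le t\}}+O(\eps_Lm_L).
\]
We use this for the block containing $t$ and sum over the earlier blocks.
\end{proof}

\begin{lem}\label{l:lap}
Fix $A\ge2$, and let $N\to\infty$ with $L\sim A\ell_N$. For ${\rm Re}\,\lambda\ge0$,
\[
\frac NL\log\E e^{\lambda Y_L/\sigma_N}\to\Phi_A(\lambda):=
\begin{cases}\displaystyle\int_0^A(e^{-\lambda u}-1+\lambda u)\Big(1-\frac uA\Big)\frac{du}{u^{d/2}}&\text{for }d=4,5,\\[2mm]\lambda^2/2&\text{for }d=6.\end{cases}
\]
Let $\Delta_N:=(N\mu_L-M_N)/\sigma_N$. Put $\Delta(A):=2-\gamma-\log A$ for $d=4$, and $\Delta(A):=0$ for $d=5,6$. Then $\limsup_N|\Delta_N-\Delta(A)|\le CA^{-1/2}$, and $\Phi_A(\lambda)+\Delta(A)\lambda\to\Phi(\lambda)$ as $A\to\infty$.
\end{lem}

\begin{proof}
We have $m_L\sim A\sigma_N$. The event $\{Y_L>m_L\}$ is negligible and $Y_L/\sigma_N\le C_A\sqrt{\log L}$, so this event can be ignored.

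For $d=4,5$, we have $(N/L)\beta(L)\to A^{1-d/2}$. Apply Lemma \ref{l:weak}, with $\nu=2$, to the continuous function $(e^{-\lambda Au}-1+\lambda Au)/u^2$ on $[-1,1]$. This gives $(N/L)(\E e^{\lambda Y_L/\sigma_N}-1)\to\Phi_A(\lambda)$. For $d=6$, we have $\log L\sim\frac12\log N$, so $(N/L)V_L/\sigma_N^2\to1$. Lemma \ref{l:weak} gives $(N/L)\E|Y_L/\sigma_N|^3=O((N/L)\beta(L))\to0$, and a Taylor expansion proves the claim.

The bound on $\Delta_N$ follows from Lemma \ref{l:mean} and \eqref{mu56}. For $d=5$, $\Phi_A(\lambda)$ tends to $\int_0^\infty(e^{-\lambda u}-1+\lambda u)u^{-5/2}du=\frac43\sqrt\pi\lambda^{3/2}$. For $d=4$ and $\lambda\ne0$, integration by parts gives
\[
\int_0^A\frac{e^{-\lambda u}-1+\lambda u}{u^2}\,du=-\lambda+\lambda\int_0^A\frac{1-e^{-\lambda u}}u\,du+o(1)=\lambda(\log(\lambda A)+\gamma-1)+o(1).
\]
The term $u/A$ in $\Phi_A$ subtracts $\lambda+o(1)$. Hence $\Phi_A(\lambda)+\Delta(A)\lambda\to\lambda\log\lambda$.
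\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We write $N$ for the scaling parameter. Fix $A\ge2$ and $T\ge1$, and take $L=\lfloor A\ell_N\rfloor$ and $n=(T+1)N$. Set
\[
\widehat Z^N_t:=\sigma_N^{-1}\sum_{j\le Nt/L}Y^{(j)},\qquad \widehat W^N_t:=\sqrt{d/N}\,S_{L\lfloor Nt/L\rfloor}.
\]

\textit{Part 1: The independent blocks.} The pair $(\widehat Z^N,\widehat W^N)$ is a rescaled random walk. By Lemma \ref{l:lap}, the central limit theorem and Skorokhod's theorem \cite[Theorem 16.14]{Ka}, every subsequence has a further subsequence along which it converges to a L\'evy process $(Z^A,W)$, where $Z^A$ has exponent $\Phi_A$. For $d=4,5$, $Z^A$ has no Gaussian part and $W$ has no jumps, so they are independent. For $d=6$, the pair is continuous, hence Gaussian, and its law is invariant under $W\mapsto-W$, so again they are independent. Thus the whole sequence converges.

\textit{Part 2: The cross terms.} The exceptional probability in Lemma \ref{l:block} is at most $CT/A+o(1)$, and $\eps_Lm_L=o(\sigma_N)$. For $0<\eta<1$, Markov's inequality gives
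\[
\limsup_N\PP\Big(\sum_{j<K}\xi^{(j)}\ge\eta\sigma_N\Big)\le\limsup_N\frac{K\,\E(\xi_L\wedge\sigma_N)}{\eta\sigma_N}\le\frac{CT\log A}{\eta A}.
\]
Here we used \eqref{trunc} with $x\sim1/A$ for $d=4,5$, and $\E\xi_L\le C\log L$ for $d=6$. Moving the jumps of $\widehat Z^N$ from $jL/N$ to $\tau_j/N$ is a time change of size at most $L/N\to0$. Therefore, as $N\to\infty$ and then $A\to\infty$, the Skorokhod distance between $Z^{i,N}$ and $(\widehat Z^N_t+\Delta(A)t)_t$ tends to $0$ in probability. By Lemma \ref{l:lap}, $(Z^A_t+\Delta(A)t)_t\stackrel d\rightarrow Z$ as $A\to\infty$. By \cite[Theorem 3.2]{Bi}, $Z^{i,N}$ and the rescaled walk converge jointly to $(Z,W)$.

\textit{Part 3: The three limits coincide.} For fixed $A$, the quantity $(N/L)V^i_L/(\sigma^i_N)^2$ has a finite limit that does not depend on $i$. Since the correlations tend to $1$, we get $(N/L)\Var(Y^i_L/\sigma^i_N-Y^j_L/\sigma^j_N)\to0$. By Kolmogorov's inequality, the processes $\widehat Z^N$ built from $X^i$ and from $X^j$ differ by $o(1)$ in probability, uniformly on $[0,T+1]$. The times in Lemma \ref{l:block} are the same for both. So Part 2 shows that $\sup_{t\le T}|Z^{i,N}_t-Z^{j,N}_t|\to0$ in probability, which completes the proof.
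\end{proof}

\section{The tails}

\subsection{The lower tail}
We use the Fuk--Nagaev inequality \cite{FN71}, combined with Etemadi's maximal inequality. For i.i.d.\ centered variables $\zeta_j$ and $z>0$,
\begin{equation}\label{FN}
\PP\Big(\max_{k\le K}\Big|\sum_{j\le k}\zeta_j\Big|\ge z\Big)\le\frac{CK\,\E|\zeta_1|^3}{z^3}+C\exp\Big(-\frac{c_0z^2}{K\,\E\zeta_1^2}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:tails}(i)]
Passing to a subsequence, we may assume that $y/m_n$ converges. If the limit is positive, the claim is \eqref{macro}, since $M_n\sim m_n$. Suppose that $y/m_n\to0$. Put $\ell=y/\mu_n$ and $p=n\beta(\ell)/\ell$. Then $p\to0$, and we must show that $\PP(X_n\le M_n-y)\sim p/(d/2-1)$.

Fix $A\ge2$ and $\alpha,\eta\in(0,1/4)$, and apply Lemma \ref{l:block} with $L=A\ell$. Then $K\to\infty$, $K\beta(L)\sim A^{1-d/2}p$ and $m_L\sim Ay$. In particular, the exceptional probability is at most $Cp/A$. We have
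\[
|n\mu_L-M_n|+K\,\E\xi_L=o(y).
\]
Indeed, by Lemma \ref{l:mean}, \eqref{mu56} and Lemma \ref{l:xi}, the left side is $O(\sigma_n\log(y/\sigma_n))$, $O(py)$ and $O(\sigma_n^2/y)$ for $d=4,5,6$, respectively. Chebyshev's inequality for the $1$-dependent variables $\xi^{(j)}\wedge y$ and \eqref{trunc} give
\[
\PP\Big(\sum_{j<K}\xi^{(j)}\ge\eta y\Big)\le\frac{CK\,\E(\xi_L\wedge y)^2}{\eta^2y^2}\le\frac{Cp\log A}{\eta^2A}.
\]

Call a block \emph{large} if $|Y^{(j)}|>\alpha y$. By Lemma \ref{l:weak}, the probability that there are two large blocks among the first $K$, or that the $K$-th block is large, is $o(p)$. Let $\zeta_j=Y^{(j)}1_{\{|Y^{(j)}|\le\alpha y\}}$. The same lemma gives $K|\E\zeta_1|=O(py)$ and $K\,\E|\zeta_1|^3\le(C\alpha+o(1))py^3$. Applying \eqref{FN} to $\zeta_j-\E\zeta_j$, we obtain
\[
\PP\Big(\max_{k\le K}\Big|\sum_{j\le k}\zeta_j\Big|\ge\eta y\Big)\le(C\alpha\eta^{-3}+o(1))p+C\exp\Big(-\frac{c_0\eta^2y^2}{KV_L}\Big).
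\]
The last term is $o(p)$. For $d=4,5$, this holds because $KV_L=O(py^2)$. For $d=6$, we have $KV_L=O(\sigma_n^2)$ and $p\asymp\sigma_n^2/(y^2\log n)$, and we use the extra assumption on $y$.

Outside these events, $X_n-M_n$ is within $3\eta y$ of the value $Y^{(j)}$ of the unique large block, or of $0$ if there is none. For fixed $0<z<2$, independence and \eqref{macro} give
\[
\PP\Big(\min_{j<K}Y^{(j)}\le-zy\Big)\sim p\int_z^A\Big(1-\frac uA\Big)u^{-d/2}\,du .
\]
Take $z=1\pm3\eta$. Then let $n\to\infty$, $\alpha\to0$, $A\to\infty$ and $\eta\to0$, in this order.
\end{proof}

The bounds in this proof are uniform over $t\le n$. Thus, for $d=5,6$, under the assumptions of (i) and with $y/m_n\to0$, we also have
\begin{equation}\label{maxlow}
\PP\Big(\min_{t\le n}(X_t-\mu t)\le-y\Big)=O(ny^{1-d/2}).
\end{equation}

\subsection{The upper tail}
Let $\lambda>0$ attain the supremum defining $I(x)$, and let $\eta>0$. By Lemma \ref{l:lap}, if $A$ is large and $L\sim A\ell_N$, then for large $N$,
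\begin{equation}\label{mgf}
\log\E\exp\Big(\lambda\frac{X_L-LM_N/N}{\sigma_N}\Big)\le\frac LN(\Phi(\lambda)+\eta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:tails}(ii)]
For the upper bound, cut $[0,n]$ into $\lfloor n/(A\ell_N)\rfloor$ intervals whose lengths differ by at most one. By (X1), \eqref{mgf} and Markov's inequality, the probability is at most $\exp(-(n/N)(I(x)-\eta))$.

For the lower bound, fix $x'>x$ and a large integer $B$. Cut $[0,n]$ into $K=\lfloor n/(BN)\rfloor$ intervals $J_j=[u_{j-1},u_j]$ whose lengths differ by at most one. Let $G_j$ be the event that $X(J_j)>(|J_j|/N)(M_N+x'\sigma_N)$ and
\[
\Big|\frac{(S_{u_{j-1}+t}-S_{u_{j-1}})\cdot e_1}{\sqrt{BN}}-\frac t{BN}\Big|<\frac15\qquad\text{for }0\le t\le|J_j| .
\]
The $G_j$ are independent. By Theorem \ref{t:main}, for large $N$ we have $\PP(G_j)\ge\pi_B:=c_0\PP(Z_B>Bx')$, where $c_0>0$ does not depend on $B$. On $\bigcap_jG_j$, the first coordinate separates $S(J_j)$ from $S(J_k)$ whenever $|j-k|\ge2$. So every loop in $[0,n]$ lies in some $J_j\cup J_{j+1}$.

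Let $r=\ell_N/\log N=o(\sigma_N)$. Let $D_j$ be the event that both $[u_j-r,u_j)$ and $[u_j,u_j+r)$ contain a cut time of $J_j\cup J_{j+1}$. Lemma \ref{l:gap} gives $\PP(D_j^c)\to0$. Conditionally on $\bigcap_kG_k$, the pieces of the walk remain independent, and $D_j^c$ has probability at most $\PP(D_j^c)/\pi_B^2\le1/8$. Each $D_j$ is independent of the family $(D_k)_{|k-j|\ge2}$. By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, all the $D_j$ hold with conditional probability at least $2^{-K}$.

Suppose that all $G_j$ and $D_j$ hold, and select two cut times for each $D_j$. A loop in $J_j\cup J_{j+1}$ covers neither of the times selected for $D_j$. It therefore lies between these two times, or inside $J_j$, or inside $J_{j+1}$, and in each case it covers no other selected time. So all selected times are cut times of $[0,n]$. Hence, for large $N$,
\[
X_n\ge\sum_jX(J_j)-2rK\ge\frac nN(M_N+x\sigma_N).
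\]
The probability in (ii) is thus at least $(\pi_B/2)^K$. By Cram\'er's theorem, $B^{-1}\log\pi_B\to-I(x')$ as $B\to\infty$. Letting $x'\downarrow x$ finishes the proof.
\end{proof}

\section{Almost sure behavior}

\subsection{The lower envelope in $d=4$}
Proposition \ref{p:one} at the times $2^j$ has error probability $O(j^{-5/4})$. By the Borel--Cantelli lemma and \eqref{slow}, almost surely
\begin{equation}\label{slln}
\frac{X_n}{m_n}=1-\frac{\Lambda[0,n]}n+O(\eps_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:as4}, except \eqref{lil4}]
Write $g_j=g(2^j)$. The series in the theorem converges if and only if $\sum_jg_j/j$ does.

Suppose that it converges. Increasing $g$, we may assume that $g(n)\ge(\log\log n)^{-2}$ for large $n$, so $\eps_n=o(g(n))$. Also $g(n)\to0$. Fix $R\ge1$ and put $k=2Rg_j2^j$. If $n-\Lambda[0,n]\le Rg(n)n$ for some $n\in[2^j,2^{j+1}]$, then $S[0,k]$ meets $S[2^j-k,\infty)$. By Lemma \ref{l:loop}(a), this has probability at most $CRg_j/j$ for large $j$, which is summable. As $R$ is arbitrary, \eqref{slln} shows that $X_n/(g(n)m_n)\to\infty$.

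Suppose that it diverges. We consider only the large indices $j$ with $g_j\ge(\log j)^{-2}$; their sum still diverges. Fix $\eta<1/8$ and put $k_j=\eta g_j2^j$. Let $H_j$ be the event that there is a loop $(s,t)$ with $s\in[k_j/2,k_j]$ and $t\in[2^{j-1},2^j]$. By \eqref{exist} and Lemma \ref{l:prin}(a), $\PP(H_j)\ge c_0\eta g_j/j$.

Let $j'<j$. If $2^{j'}\le k_j/2$, then $H_{j'}$ and $H_j$ are independent. This leaves $O(\log\log j)$ values of $j'$. If one of them satisfies $j'\le j-2$, then $H_{j'}\cap H_j$ contradicts Lemma \ref{l:two}(a) at scale $2^j$, so its probability is $O(j^{-5/4})$. It follows that
\[
\sum_{j,j'\le k}\PP(H_j\cap H_{j'})\le\Big(\sum_{j\le k}\PP(H_j)\Big)^2+3\sum_{j\le k}\PP(H_j)+O(1).
\]
By the Kochen--Stone lemma \cite{KS64}, almost surely infinitely many $H_j$ occur. At the end $t$ of the corresponding loop, \eqref{slln} gives $X_t/m_t\le2\eta g_j+O(\eps_t)\le3\eta g(t)$ for large $j$. Letting $\eta\to0$ proves the integral test.

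Taking $g=1$, we get $\liminf X_n/m_n=0$. By \eqref{slln} and \eqref{macro}, $\limsup X_n/m_n=1$. Since $X_{n+1}\le X_n+1$ and $m_{n+1}\sim m_n$, the upward steps of $X_n/m_n$ tend to $0$. So every point of $[0,1]$ is a limit point.
\end{proof}

\subsection{The upper envelope, and the lower envelope in $d=5,6$}
Define
\[
\Xi_n:=\frac{X_n-M_n}{\sigma_n}-\log\log\log n\quad(d=4),\qquad
\Xi_n:=\frac{X_n-M_n}{\sigma_n(\log\log n)^{e_d}}\quad(d=5,6),
\]
where $e_5=1/3$ and $e_6=1/2$. Let $x_*$ solve $I(x_*)=1$, so that $x_*=1$, $(12\pi)^{1/3}$, $\sqrt2$ for $d=4,5,6$. Both \eqref{lil4} and \eqref{lil56} say that $\limsup\Xi_n=x_*$. If $k=n/N\asymp\log\log n$, Lemma \ref{l:mean} and \eqref{mu56} give
\begin{equation}\label{conv}
\frac nN(M_N+x\sigma_N)=M_n+\sigma_n\times\begin{cases}\log k+x+o(1)&\text{for }d=4,\\(x+o(1))k^{e_d}&\text{for }d=5,6.\end{cases}
\end{equation}

\begin{proof}[Proof of \eqref{lil4} and Theorem \ref{t:as56}]
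\textit{Part 1: $\limsup\Xi_n\le x_*$.} Fix $x>x_*$, $\vartheta>1$ and $\eta>0$ with $I(x)-2\eta>1$. Let $n_j=\lfloor\vartheta^j\rfloor$ and $N=n_j/\log\log n_j$. Choose $\lambda$ and $L$ as in \eqref{mgf}, and set $\zeta_k=(X[(k-1)L,kL]-LM_N/N)/\sigma_N$. Apply Lemma \ref{l:up} in each block. Outside an event that is negligible at scale $n_j$, (X1) gives
\[
X_t-tM_N/N\le\sigma_N\Big(\sum_{k\le t/L}\zeta_k+o(1)\Big)\qquad\text{for all }t\le n_{j+1}.
\]
Suppose that also $X_t\ge(t/N)(M_N+x\sigma_N)$ for some $t\in[n_j,n_{j+1}]$. By \eqref{mgf}, the mean-one martingale $\prod_k(e^{\lambda\zeta_k}/\E e^{\lambda\zeta_k})$ then exceeds $(\log n_j)^{I(x)-2\eta}$. By Doob's inequality, the probabilities of these events are summable in $j$. Now use \eqref{conv}, and let $\vartheta\downarrow1$ and $x\downarrow x_*$.

\textit{Part 2: The integral test for $d=5,6$.} By \eqref{mu56}, we may replace $m_n$ by $\mu n$. Since $f$ is eventually increasing, the series converges if and only if $\sum_j2^jf(2^j)^{1-d/2}$ does. It converges for $f(n)=\ell_n\log n$ and diverges for $f(n)=\ell_n\sqrt{\log\log n}$.

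Suppose that the series converges. Then $f(n)/(\ell_n\sqrt{\log\log n})\to\infty$. Decreasing $f$, we may assume that $f(n)\le\ell_n\log n$. For $\eta>0$, apply \eqref{maxlow} with $n=2^{j+1}$ and $y=\eta f(2^j)$. The Borel--Cantelli lemma shows that the lower limit is at least $-\eta$. It is at most $0$ by Part 1.

Suppose that the series diverges. We consider only the $n=2^j$ with $f(n)\le\ell_n\log n$; their sum still diverges. Fix $R\ge1$ and cut $[n/2,n]$ into intervals of length $2Rf(n)$. By \eqref{exist}, each of them independently contains a loop of length at least $Rf(n)$ with probability at least $c_0\beta(Rf(n))$. So $[n/2,n]$ contains such a loop with probability at least $c_R\min(1,nf(n)^{1-d/2})$, where $c_R>0$. These events are independent for different $j$, so infinitely many of them occur. For such a loop $(s,t)$, (X1), (X3) and Part 1 give
\[
X_t-\mu t\le X_s-\mu s-\mu Rf(n)\le(C-\mu R)f(n),
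\]
with $C$ independent of $R$. As $f(t)\le f(n)$ and $R$ is arbitrary, the lower limit is $-\infty$.

\textit{Part 3: $\limsup\Xi_n\ge x_*$.} Fix $0<x<x_*$ and $\eta>0$ with $(1+\eta)I(x)<1$. Let $n_j=\lfloor\exp(j^{1+\eta})\rfloor$ and $n'_j=n_j-n_{j-1}$. Let $\Xi'_j$ be the copy of $\Xi_{n'_j}$ built from the walk on $[n_{j-1},n_j]$. These variables are independent. By Theorem \ref{t:tails}(ii) and \eqref{conv}, $\PP(\Xi'_j\ge x)=j^{-(1+\eta)I(x)+o(1)}$. Hence $\Xi'_j\ge x$ infinitely often.

Since $m_{n_j}\le m_{n_{j-1}}+m_{n'_j}$, we have
\[
X_{n_j}-m_{n_j}\ge(X[n_{j-1},n_j]-m_{n'_j})+(X_{n_{j-1}}-m_{n_{j-1}})-E(0,n_{j-1},n_j).
\]
Almost surely, $X_n-m_n\ge-2\sigma_n\log n$ for large $n$. This is trivial for $d=4$ and follows from Part 2 for $d=5,6$. As $n_j/n_{j-1}$ grows faster than any power of $j$, the second term on the right is at least $-o(\sigma_{n_j})$. By Lemma \ref{l:gap}, $\PP(\Gamma_n>\ell_n/\log n)\le C\log\log n/\log n$, which is summable along $(n_j)$. So the last term is almost surely $o(\sigma_{n_j})$, by \eqref{gapE}. Finally, replacing $n'_j$ by $n_j$ in the normalization changes the level $x$ by $o(1)$; for $d=4$ this uses Lemma \ref{l:mean}. Therefore $\limsup_j\Xi_{n_j}\ge x$, and we let $x\uparrow x_*$.
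\end{proof}

\end{document}
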